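\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\dn}{\rightsquigarrow}
\newcommand{\Nov}{\operatorname{Nov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PD}{\operatorname{PD}}

\title{Reidemeister torsion and closed orbits beyond gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
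\maketitle

\begin{abstract}
For a generic gradient of a closed 1-form, the torsion of the Novikov complex times the zeta function of closed orbits is the Reidemeister torsion of the manifold. Hutchings asked which other vector fields satisfy this formula. We prove it for every flow whose orbit segments can be counted in some completion of the group ring, in the form of a Dennis trace identity when the covering is nonabelian. No 1-form, nondegeneracy or transversality is needed. For abelian coverings we characterize these flows, and we extend the formula to all smooth flows whose closed pseudo-orbits are bounded in each homology class.
\end{abstract}

Hutchings and Lee \cite{HL1,HL2} discovered that two counts attached to a generic circle-valued Morse function combine into a topological invariant. The torsion $T_m$ of the Novikov complex and the zeta function $\zeta$ of the gradient flow satisfy
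\[
T_m\cdot\zeta=T(\tilde X),
\]
where the right side is the Reidemeister torsion of an abelian covering of the manifold $X$. Hutchings \cite[Theorems A and B]{H} proved this for closed 1-forms in any cohomology class. Pajitnov \cite{P1,P2} and Sch\"utz \cite{S1,S2} gave versions for non-acyclic complexes and for the universal covering. The most general one that we know is \cite[Theorem 1.1]{S2}. It allows degenerate closed orbits, but it still needs a transverse gradient of a Morse form. Earlier, Fried \cite{Fri} had obtained a similar identity for a different class of flows, without zeroes. Hutchings \cite[\S5]{H} raised the problem of finding the class of vector fields to which his results extend.

We show here that the formula needs only a finiteness condition, namely that the series which count orbit segments can be multiplied. The critical points may be replaced by isolated invariant sets. Thus the formula holds for gradients of degenerate closed 1-forms with respect to arbitrary metrics. It also holds for flows unrelated to closed 1-forms, such as certain pseudo-Anosov flows on rational homology spheres. In the abelian case we go further and treat flows whose different parts need different Novikov rings, as in Fried's work.

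The paper is organized as follows. Definitions, results and examples are in \S\ref{sec:intro}. In \S\ref{sec:prep} we construct the Novikov complex of a flow, and in \S\ref{sec:trace} we compute the trace of its torsion. Abelian coverings are treated in \S\ref{sec:abelian}, and \S\ref{sec:conclusion} lists what we leave open. Two appendices contain the facts that we need about the Dennis trace and isolating blocks.

\section{The torsion of a flow}\label{sec:intro}

\subsection{Setup and geometric definitions}

Let $X$ be a closed connected smooth $n$-manifold and $\phi_s$ a continuous flow on $X$. Fix connected regular coverings $\tilde X\to\bar X\to X$, with deck groups $G$ and $H$ over $X$. Let $G_0$ be the kernel of $G\to H$. The dynamics takes place in $\bar X$, and $\tilde X$ only supplies coefficients; the basic case is $\tilde X=\bar X$. Distances are measured with a Riemannian metric lifted from $X$.

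In place of critical points we are given disjoint compact invariant sets $Z_1,\dots,Z_m\subset X$, where $m\ge0$. We assume that each $Z_i$ is the homeomorphic image of a compact set $p_i\subset\bar X$, and that near $Z_i$ the flow is generated by a smooth vector field. The translates $hp_i$, for $h\in H$, are called {\bf rest sets}. The flow inside a rest set is arbitrary.

For $x,y\in\bar X$ we write $x\dn y$, and say that $y$ is {\bf downstream} of $x$, if either
\begin{itemize}
\item $y=\phi_sx$ for some $s\ge0$, or
\item there are rest sets $q_1,\dots,q_k$, with $k\ge1$, such that the forward orbit of $x$ converges to $q_1$, some orbit runs from $q_j$ to $q_{j+1}$ for each $j<k$, and the backward orbit of $y$ converges to $q_k$.
\end{itemize}
Either configuration is called a {\bf broken orbit}. The relation $\dn$ is transitive. Let $R(Y)$ be the set of points downstream of some point of $Y$, and call $Y$ {\bf saturated} if $R(Y)=Y$. For a rest set $p$, the {\bf descending set} $D(p)$ consists of the points whose backward orbit converges to $p$. We put $R'(p)=R(p)\setminus D(p)$. A {\bf broken closed orbit} in the class $h\neq1$ is a broken orbit from a rest set $p$ to $hp$.

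An {\bf $\epsilon$-chain} with $k$ jumps from $x_0$ to $y_k$ is a sequence of relations $x_j\dn y_j$, $0\le j\le k$, with $d(y_{j-1},x_j)<\epsilon$. It is an {\bf $\epsilon$-pseudo-orbit} if moreover $\phi_1x_j\dn y_j$ for all $j$.

\subsection{Completed group rings}

A {\bf support system} on $H$ is a family $\Sy$ of subsets which contains the finite sets, is closed under subsets, finite unions and products, and is such that multiplication $S_1\times S_2\to H$ is finite-to-one for all $S_1,S_2\in\Sy$. It determines a ring $\Lambda\supset\Z[G]$ under convolution. The elements of $\Lambda$ are the formal sums $\sum\lambda_gg$, with $\lambda_g\in\Z$, whose support is finite over each element of $H$ and projects to a member of $\Sy$.

\begin{example}\label{ex:nov}
Let $\xi:H\to\R$ be a quasimorphism, meaning that $\xi(ab)-\xi(a)-\xi(b)$ is bounded. The sets having finite intersection with each $\{\xi\le c\}$ form a support system $\Sy_\xi$. If $\xi$ is a homomorphism, then $\Lambda$ is the Novikov ring $\Nov(G;\xi)$. For Novikov rings of quasimorphisms see \cite{HK,HT}. As $\xi$ is bounded on each conjugacy class, a conjugacy class has finite intersection with every member of $\Sy_\xi$.
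\end{example}

Fix a compact set $B\subset\bar X$ such that the translates of its interior cover $\bar X$, and put
\[
S=\{h\in H\mid R(B)\cap hB\neq\emptyset\}.
\]

\begin{definition}\label{def:tame}
The flow is {\bf tame} for $\Sy$ if:
\begin{description}
\item{(a)} Every bounded forward or backward half-orbit in $\bar X$ converges to a rest set.
\item{(b)} If $x\dn y\dn x$ and $x\neq y$, then $x$ and $y$ lie in the same rest set.
\item{(c)} $S\in\Sy$.
\end{description}
\end{definition}

Conditions (a) and (b) say that the rest sets contain all the recurrence in $\bar X$. They do not forbid broken closed orbits. Condition (c) does not depend on $B$, and says that series counting broken orbits lie in $\Lambda$. It holds for some $\Sy$ exactly when multiplication $(FSF)^{\times k}\to H$ is finite-to-one for all $k$ and all finite $F\subset H$. Unless stated otherwise, the flow is assumed to be tame.

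\subsection{Counting closed orbits}\label{sec:eta}

Let $\gamma$ be a conjugacy class in $G$, with image $\bar\gamma$ in $H$. We call $\gamma$ {\bf regular} if $\bar\gamma\ne\{1\}$, the intersection of $\bar\gamma$ with each member of $\Sy$ is finite, and $\bar\gamma$ contains the class of no broken closed orbit. The second condition is automatic in Example~\ref{ex:nov}.

For regular $\gamma$, the closed orbits in the class $\gamma$ have periods less than some $\ell$, by Lemma~\ref{lem:noloops}. We count them following Fuller \cite{Fu} and Geoghegan and Nicas \cite{GN1,GN2}. For small $r>0$ the set
\[
\U=\{(s,x)\in[0,\ell]\times X\mid d(\phi_s\tilde x,g\tilde x)\le r\text{ for some }g\in\gamma\}
\]
avoids $s=0$ and $s=\ell$. Here $\tilde x\in\tilde X$ is any lift of $x$, and the lift determines $g$. After going around a loop in $\U$, the lift $\tilde x$ returns to $c\tilde x$ with $c$ in the centralizer $C(g)$. This defines a homomorphism
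\[
\kappa:H_1(\U)\to H_1(C(g)),
\]
where the targets for different $g\in\gamma$ are identified by conjugation.

Let $F:[0,\ell]\times X\to X$ be a generic smooth approximation to $\phi$. The solutions of $F(s,x)=x$ in $\U$ form a closed 1-manifold. The derivative of $x-F(s,x)$ identifies its normal bundle with $TX$. We orient it so that its tangent line followed by $TX$ agrees with $\partial_s$ followed by $TX$. Its homology class in $\U$ does not depend on $F$, and we define
\[
\eta_\gamma\in H_1(C(g))
\]
to be the image of this class under $\kappa$.

A nondegenerate closed orbit which covers $k$ times an embedded orbit of class $c$, so that $g=c^k$, contributes $\pm[c]$. The sign is the Lefschetz sign. For a smooth flow the {\bf Fuller index} $i_\gamma\in\Q$ is the sum of the numbers $\pm1/k$ after a generic perturbation, and so
\begin{equation}\label{eq:fuller}
\eta_\gamma=i_\gamma[g]\quad\text{in }H_1(C(g);\Q).
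\end{equation}
If $G$ is abelian and there are no broken closed orbits, the {\bf zeta function} is
\[
\zeta=\exp\sum_{g\notin G_0}i_g\,g .
\]
Its convergence is part of Theorem B.

\subsection{Counting flow lines}\label{sec:complex}

Descending sets can be wild, so we represent chains on them by dual cochains. Consider the local system on $\bar X$ freely generated by the fibers of $\tilde X\to\bar X$, twisted by the orientation system. For closed $Y\subset\bar X$, let $C_k(Y)$ be the group of singular $(n-k)$-cochains of the pair $(\bar X,\bar X\setminus Y)$ with these coefficients. Put $C(Y,Y')=C(Y)/C(Y')$. Locally finite sums of such chains make sense. By excision, $C(Y,Y\cap Y')\to C(Y\cup Y',Y')$ is a quasi-isomorphism.

Call $Y$ {\bf $\Sy$-bounded} if $Y\subset S_1B$ for some $S_1\in\Sy$. The union of the $C(Y)$ over all closed $\Sy$-bounded $Y$ is a complex $C_\Lambda$ of left $\Lambda$-modules.

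Each rest set $p$ has isolating blocks $N$ with exit sets $N^-$. The complex $C(R(p),R'(p))$ is canonically quasi-isomorphic to the simplicial chain complex of the preimage of $(N,N^-)$ in $\tilde X$, which computes the Conley index. The simple homotopy type so obtained does not depend on $N$; see Appendix~\ref{app:blocks}. For each $i$ choose a finite based free $\Z[G_0]$-complex $(A_i,\partial_i)$ in nonnegative degrees, and a quasi-isomorphism
\[
\psi_i:A_i\to C(R(p_i),R'(p_i))
\]
which is simple in this sense. The simplicial complex of a block is one choice. For a hyperbolic zero one can take a single generator, in degree $\dim D(p_i)$.

\begin{definition}\label{def:novikov}
A {\bf Novikov complex} of the flow is a differential $\partial$ on $CN=\bigoplus_i\Lambda\otimes_{\Z[G_0]}A_i$, together with a $\Lambda$-linear chain map $\Psi:CN\to C_\Lambda$, such that for $a\in A_i$:
\begin{description}
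\item{(a)} $\partial a-\partial_ia$ involves only generators located at rest sets in $R'(p_i)$.
\item{(b)} $\Psi a$ lies in $C(R(p_i))$ and projects to $\psi_ia$.
\end{description}
Here $ga$ is located at $hp_i$, where $h$ is the image of $g$ in $H$.
\end{definition}

Novikov complexes always exist, by Proposition~\ref{prop:exist}. They are connection matrices in the spirit of Franzosa \cite{Fra}. Conley theory has been combined with Novikov theory before, notably in \cite{FJ,LSV}. Our concern is the torsion of $\Psi$.

Suppose that $\tilde X=\bar X$ and that the rest sets are hyperbolic zeroes with transverse ascending and descending manifolds. If $p\dn q$ and the indices differ by one, then $D(p)\cup D(q)$ is open in $R(p)$. Restricting the equation $\partial\Psi p=\Psi\partial p$ to this set identifies the coefficient of $q$ in $\partial p$ with the connecting homomorphism between the two Conley indices. That is the signed number of flow lines \cite{Mc,Sa}. So $CN$ is then the usual Novikov complex.

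\subsection{Torsion}\label{sec:torsion}

Let $\T$ be a smooth triangulation of $X$, and let $\Delta_\Lambda$ be the simplicial chain complex of $\tilde X$ tensored with $\Lambda$. For an $\Sy$-bounded subcomplex $Y\subset\bar X$, let $\Delta(Y)\subset\Delta_\Lambda$ consist of the chains lying over $Y$. Evaluating cochains on the dual cells $\sigma^*$ of the simplices $\sigma$ gives a chain map $\PD:C_\Lambda\to\Delta_\Lambda$. The complement of $Y$ deformation retracts onto the union of the $\sigma^*$ with $\sigma\not\subset Y$. Hence $\PD$ restricts to a quasi-isomorphism $C(Y)\to\Delta(Y)$. Put
\[
\Psi_\T=\PD\circ\Psi:CN\to\Delta_\Lambda .
\]
This is a chain homotopy equivalence by Proposition~\ref{prop:contraction}, so it has a torsion
\[
\tau(\Psi)\in K_1(\Lambda)/\pm G .
\]
Up to equivariant homotopy, $\PD$ is cap product with the fundamental class. So a change of smooth triangulation changes it by a simple equivalence \cite{Mi}, and $\tau(\Psi)$ does not depend on $\T$.

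For regular $\gamma$, the $\gamma$-component of the {\bf Dennis trace} is a homomorphism
\[
\Tr_\gamma:K_1(\Lambda)/\pm G\to H_1(C(g)),\qquad U\mapsto\tr(U^{-1}dU).
\]
It is a noncommutative logarithmic derivative of the determinant; see Appendix~\ref{app:trace}.

If $G$ is abelian and $\Lambda=\Nov(G;\xi)$ for a homomorphism $\xi$, we also use the Reidemeister torsions of \cite[Appendix A]{H}. The total quotient rings of $\Z[G]$ and $\Lambda$ are finite sums of fields, compatibly with the inclusion $\imath:Q(\Z[G])\to Q(\Lambda)$. Torsion is taken in each field separately, and is zero where the complex is not acyclic. This gives $T_m\in Q(\Lambda)/\pm G$ for $CN$, and $T(\tilde X)\in Q(\Z[G])/\pm G$ for the simplicial complex.

\subsection{The main results and basic examples}

\begin{thmA}
For every tame flow, every Novikov complex of it, and every regular class $\gamma$,
\[
\Tr_\gamma\tau(\Psi)=\eta_\gamma .
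\]
\end{thmA}

In particular, if $\Delta_\Lambda$ is acyclic, then $\Tr_\gamma\tau(CN)+\eta_\gamma=\Tr_\gamma\tau(\Delta_\Lambda)$. The left side is therefore a topological invariant, the same for all tame flows for which $\gamma$ is regular. For abelian coverings we determine the torsion itself.

\begin{thmB}
Let $G$ be abelian, and let the flow be smooth and tame, with no broken closed orbits. Then $\zeta\in\Lambda$, and $\det\tau(\Psi)=\zeta$ in $\Lambda^\times/\pm G$. If $\Lambda=\Nov(G;\xi)$ for a homomorphism $\xi$, then
\[
T_m\cdot\zeta=\imath(T(\tilde X))\in Q(\Lambda)/\pm G .
\]
If there are broken closed orbits, the same holds with $\zeta$ replaced by a series $\exp\sum i'_g\,g$ in which $i'_g=i_g$ for all regular $g$.
\end{thmB}

In the abelian case condition (c) can be weakened. Call a flow {\bf homologically proper} if it satisfies (a) and (b) of Definition~\ref{def:tame}, and there is $\epsilon>0$ with the following property. For each $k$ and each $h\in H$, the $\epsilon$-pseudo-orbits with at most $k$ jumps which start at some point $x$ and end within $\epsilon$ of $hx$ have uniformly bounded diameter. This is a robust form of the requirement that closed orbits can be counted in each homology class. Tame flows are homologically proper, by Lemma~\ref{lem:compact}(a).

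\begin{thmC}
Let $G$ be abelian.
\begin{description}
\item{(a)} A flow is tame for some support system if and only if it is tame for $\Sy_\xi$ for some homomorphism $\xi:H\to\Z$.
\item{(b)} Let the flow be smooth and homologically proper, with no broken closed orbits. Then hypersurfaces transverse to the flow cut $X$ into cobordisms $W_1,\dots,W_l$, with exit boundaries $\partial_-W_j$, such that the following holds. For each $j$ there is a homomorphism $\xi_j:H\to\Z$ for which the rest sets and closed orbits in $W_j$ define a Novikov complex and a zeta function over $\Nov(G;\xi_j)$, and
\[
T_m(W_j)\cdot\zeta(W_j)=\imath\big(T(\tilde W_j,\partial_-\tilde W_j)\big).
\]
Thus each of these products comes from $Q(\Z[G])$. In any field summand where none of them vanishes, their product over $j$ is $T(\tilde X)$.
\end{description}
\end{thmC}

\begin{example}
Let $\alpha$ be a closed 1-form whose zero set has finitely many components $Z_i$, and suppose that $\alpha$ is exact near each. This includes forms with isolated zeroes, Morse--Bott forms and real analytic forms. Let $\phi$ be the downward gradient flow for {\em any} metric. Let $\bar X$ be the smallest covering on which $\alpha$ has a primitive $f$, and let $\tilde X$ be any regular covering above it.

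By Sard's theorem $f$ is constant on each rest set, and it decreases along all other orbits. This gives (a) and (b). Away from the rest sets $f$ drops at a definite rate per unit length, so a broken orbit with bounded drop has bounded diameter. Hence the flow is tame for $\xi=-[\alpha]$, and Theorems A and B apply.

If the zeroes are isolated we may also take $\bar X=\tilde X$. For a transverse gradient of a Morse form, flow lines lower the index, so there are no broken closed orbits. In this case Theorem B is \cite[Theorem B]{H}, and Theorem A is a form of \cite[Theorem 1.1]{S2}.
\end{example}

\begin{example}
Let $G=H=\pi_1X$ act on $\R$ by increasing homeomorphisms commuting with the unit translation. Let $f:\tilde X\to\R$ be continuous and equivariant, and suppose that $f$ increases strictly from $-\infty$ to $\infty$ along every orbit. The time needed to increase $f$ by $1$ is a continuous function on $X$, hence bounded. So the flow is tame, with no rest sets, for the quasimorphism $\xi(g)=g(0)$.

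Regulating flows of Thurston's slitherings \cite{Th} are of this kind. Pseudo-Anosov examples exist on the hyperbolic rational homology spheres given by $k$-surgery on the figure eight knot, $|k|\ge5$ \cite{Fe1,Th,Ca,Fe2}. Every closed 1-form on these manifolds is exact. Centralizers of nontrivial elements are infinite cyclic, so by Theorem A and \eqref{eq:fuller}, the torsion of $\Delta_\Lambda$ determines the Fuller index in every nontrivial free homotopy class. For more on pseudo-Anosov flows and quasimorphisms see \cite{CL}.
\end{example}

\begin{example}
Finiteness of the actual closed orbits and flow lines is not a sufficient hypothesis. By \cite{K} there is a smooth flow on $S^2\times S^1$ with neither zeroes nor closed orbits. It has $T_m=\zeta=1$, whereas $T(\tilde X)=(1-t)^{-2}$.

Nor can classes containing broken closed orbits be included in Theorem A. Let $G=H$ be free abelian, and let $p$ be a hyperbolic zero with $p\dn hp$ and $h\ne1$. Then $1-h$ is a unit of $\Lambda$. The change of basis $p\mapsto(1-h)p$ gives another Novikov complex of the same flow, and multiplies $\tau(\Psi)$ by $(1-h)^{\pm1}$. Compare bifurcation (4) in \cite{H}.
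\end{example}

\subsection{Idea of the proofs}

The proofs in \cite{H,S2} deform or approximate the flow by better gradients. For Theorem A we leave the flow fixed. We first show that the homology of any closed saturated $\Sy$-bounded set is computed by the generators of $CN$ located in it. From this we build a contraction $\delta$ of the mapping cone of $\Psi_\T$ which follows the flow, up to small jumps. The number of jumps is bounded independently of $\T$. This is why we need only finite products in $\Lambda$, and no topology on it.

The Dennis trace of the torsion is the supertrace of $-\delta\,d\partial$, so its terms are closed $\epsilon$-chains with boundedly many jumps. In a regular class and for small $\epsilon$, none of them passes through a rest set or follows the flow for a long time. The remaining terms form the one-parameter Lefschetz trace of Geoghegan and Nicas, which equals $\eta_\gamma$. The relation of this trace to torsion goes back to \cite{GN2,S2}.

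For Theorem B we must also find the constant term of the determinant. We do this by cutting $X$ along a level set, as in \cite{HL1,P1}. The cohomology class of the cut comes from Theorem C(a), which we deduce from a theorem on dividing measures.

\section{Proof of Theorem A, part I: preparation}\label{sec:prep}

\subsection{Compactness}

If $Y$ is $\Sy$-bounded, then so are $R(Y)$ and all metric neighborhoods of $Y$.

\begin{lemma}\label{lem:compact}
\begin{description}
\item{(a)} If $Y$ is $\Sy$-bounded and $Y'$ is bounded, then the points of $Y$ upstream of $Y'$ form a bounded set.
\item{(b)} The relation $\dn$ is closed in $\bar X\times\bar X$.
\item{(c)} If $Y$ is closed and $\Sy$-bounded, then $R(Y)$ is closed.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $Y\subset S_1B$. If a point of $hB$ is upstream of $h'B$, then $h'\in hS$. For fixed $h'$ this holds for only finitely many $h\in S_1$.

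(b) Let $x_j\dn y_j$ with $x_j\to x$ and $y_j\to y$. By (a), these broken orbits lie in a fixed compact set, which meets finitely many rest sets. By condition (b) of tameness we may list each rest set at most once in each broken orbit, and after passing to a subsequence the list is constant. By transitivity it now suffices to treat the case $y_j=\phi_{s_j}x_j$. (A half-orbit converging to a rest set is replaced by a long segment of it.) We may assume $s_j\to\infty$.

The forward orbit of $x$ is then bounded, so it converges to a rest set $p$. If $y\in p$ we are done. Otherwise take a compact neighborhood $U$ of $p$ which misses $y$ and the other rest sets. The $j$th segment contains a point whose distance from $p$ tends to zero. Let $z_j$ be the first later point on $\partial U$. Since $p$ is invariant, the time between these two points tends to infinity. So a limit $z$ of the $z_j$ has its backward orbit in $U$. Thus $z\in D(p)\setminus p$ and $x\dn z$. Repeat the argument with the segments from $z_j$ to $y_j$. No rest set can occur twice, so the process ends and $x\dn y$.

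(c) follows from (a) and (b).
\end{proof}

The set $R(p)$ is the disjoint union of the $D(q)$ with $p\dn q$. The set $R'(p)$ consists of the points downstream of those $q$ which differ from $p$. Both sets are closed and saturated.

\begin{lemma}\label{lem:noloops}
Let $\gamma$ be regular.
\begin{description}
\item{(a)} There is $\ell>0$ such that $\phi_\ell x\dn hx$ never holds with $h\in\bar\gamma$.
\item{(b)} For each $k$ there is $\epsilon>0$ such that, for $h\in\bar\gamma$, no $\epsilon$-chain with at most $k$ jumps runs from a point $\phi_\ell x$ to $hx$, or from a point $x$ of a rest set to $hx$.
\end{description}
\end{lemma}

\begin{proof}
(a) Suppose $\phi_{\ell_j}x_j\dn h_jx_j$ with $\ell_j\to\infty$. Translating $x_j$ conjugates $h_j$, so we may assume $x_j\in B$. Then $h_j$ lies in the finite set $S\cap\bar\gamma$. Pass to a subsequence with $h_j=h$ and $x_j\to x$. By Lemma~\ref{lem:compact}(b), $\phi_sx\dn hx$ for all $s\ge0$. So the forward orbit of $x$ is bounded and converges to a rest set $p$. Then $p\dn hx\dn hp$, contrary to regularity.

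(b) Suppose there are such chains with $\epsilon\to0$, and translate so that $x\in B$. All the chains lie in one $\Sy$-bounded set. So $h$ lies in a fixed member of $\Sy$ as well as in $\bar\gamma$, and we may assume that it is constant. Applying Lemma~\ref{lem:compact}(a) repeatedly, starting from the endpoint $hx$, we see that all points of the chains are bounded. In the limit we get either $\phi_\ell x\dn hx$ or a broken closed orbit in the class $h$. Both are impossible.
\end{proof}

\subsection{The homology of saturated sets}

In this subsection $Y$ is closed, saturated and $\Sy$-bounded. Put $Y_\infty=\bigcap_{s\ge0}\phi_sY$. A backward orbit which stays in $Y$ is bounded, by Lemma~\ref{lem:compact}(a). Hence $Y_\infty$ is the union of the sets $D(p)$ with $p\subset Y$.

\begin{lemma}\label{lem:flow}
The inclusion $C(Y_\infty)\to C(Y)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
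Let $U=\bar X\setminus Y$. Then $\bar X\setminus Y_\infty$ is the increasing union of the open sets $\phi_sU$. Each inclusion $U\to\phi_sU$ is homotopic to the homeomorphism $\phi_s$. So $U\to\bar X\setminus Y_\infty$ is a weak homotopy equivalence.
\end{proof}

Let $A_p$ be the span of the generators located at $p$. Put $CN(Y)=\prod_{p\subset Y}A_p\subset CN$.

\begin{lemma}\label{lem:saturated}
Suppose that $\partial$ and $\Psi$ are defined in degrees $\le k$ and satisfy Definition~\ref{def:novikov} there. Then the mapping cone $M(Y)$ of $\Psi:CN_{\le k}(Y)\to C(Y)$ has no homology in degrees $\le k$.
\end{lemma}

Our convention for the cone of $\Psi:E\to C$ is $M_j=C_j\oplus E_{j-1}$, with $\partial(c,e)=(\partial c+\Psi e,-\partial e)$.

\begin{proof}
By Lemma~\ref{lem:flow} we may assume $Y=Y_\infty$. Each rest set in $Y$ has only finitely many others in $Y$ upstream of it. So we can list them as $q_1,q_2,\dots$ in such a way that $q_i\dn q_j$ implies $i\le j$. The sets $Y_j=\bigcup_{i>j}R(q_i)$ are closed and saturated, with $Y_0=Y$. By Lemma~\ref{lem:compact}(a) they eventually miss any given compact set.

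We have $Y_{j-1}=Y_j\cup R(q_j)$ and $Y_j\cap R(q_j)=R'(q_j)$. By excision, $A_{q_j}\to C(Y_{j-1},Y_j)$ is a quasi-isomorphism. Its cone agrees with $M(Y_{j-1})/M(Y_j)$ in degrees $\le k+1$. So this quotient has no homology in degrees $\le k$.

Given a cycle $z\in M(Y)$ of degree $\le k$, we can therefore choose $w_j\in M(Y_{j-1})$ successively so that $z-\partial(w_1+\dots+w_j)\in M(Y_j)$. The sum of the $w_j$ is locally finite and has boundary $z$.
\end{proof}

\begin{proposition}\label{prop:exist}
Novikov complexes exist. For each of them, $\Psi:CN(Y)\to C(Y)$ is a quasi-isomorphism for all closed saturated $\Sy$-bounded $Y$.
\end{proposition}

\begin{proof}
The second assertion is Lemma~\ref{lem:saturated} for large $k$. For the first we use induction on the degree, starting with $k=-1$. Suppose that $\partial$ and $\Psi$ are defined in degrees $\le k$, and let $a$ be a basis element of $A_i$ of degree $k+1$. Then $(\psi_ia,-\partial_ia)$ is a cycle of degree $k+1$ in $M(R(p_i))/M(R'(p_i))$. Since $H_k(M(R'(p_i)))=0$, it lifts to a cycle $(c,-e)$ in $M(R(p_i))$. Define $\partial a=e$ and $\Psi a=c$, and extend $\Lambda$-linearly. The cycle condition says that $\partial\partial a=0$ and $\partial\Psi a=\Psi\partial a$.
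\end{proof}

\section{Proof of Theorem A, part II: the trace}\label{sec:trace}

Fix a Novikov complex. Let the simplices and dual cells of $\T$ have diameter less than $\epsilon$, and let $\K$ be the mapping cone of $\Psi_\T$. A {\bf generator} of $\K$ is a $G$-translate $b$ of a basis element. Its location $|b|\subset\bar X$ is a simplex or a rest set.

A $\Lambda$-linear map $M:\K\to\K$ {\bf follows the flow} if, whenever $b'$ occurs in $Mb$, there is an $\epsilon$-chain from a point of $|b|$ to a point of $|b'|$ whose number of jumps is bounded independently of $\T$ and $\epsilon$. Any two points of one location are joined by a chain with at most one jump. So sums and compositions of such maps again follow the flow. The differential of $\K$ follows the flow.

\subsection{A contraction which follows the flow}

\begin{proposition}\label{prop:contraction}
The complex $\K$ has a contraction $\delta$ which follows the flow.
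\end{proposition}

\begin{proof}
For closed saturated $\Sy$-bounded $Y$, let $Y^+$ be the smallest subcomplex containing $Y$. Let $\K(Y)\subset\K$ be the cone of $CN(Y)\to\Delta(Y^+)$. Proposition~\ref{prop:exist} and the quasi-isomorphism $\PD$ give
\[
H_*(\K(Y))\cong H_*(C(Y^+,Y)),
\]
naturally in $Y$. Put $Y'=R(Y^+)$. Since $Y^+\subset Y'$, the inclusion $\K(Y)\to\K(Y')$ is zero on homology.

For a generator $b$, put $Y_0(b)=R(|b|)$ and $Y_{j+1}(b)=R(Y_j(b)^+)$. We construct $\delta$ by induction on the degree $k$, so that $\delta b\in\K(Y_{2k+1}(b))$ when $b$ has degree $k$.

Let $b$ be a basis element of degree $k$. If $b'$ occurs in $\partial b$, then $|b'|\subset Y_0(b)^+$, so $Y_j(b')\subset Y_{j+1}(b)$ for all $j$. Hence $b-\delta\partial b$ lies in $\K(Y_{2k}(b))$. It is a cycle by the inductive hypothesis. So it is the boundary of an element of $\K(Y_{2k+1}(b))$, which we take to be $\delta b$. Extend $\Lambda$-linearly.

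Every point of $Y_j(b)^+$ is reached from $|b|$ by an $\epsilon$-chain with at most $j+1$ jumps. The top degree of $\K$ does not depend on $\T$, so $\delta$ follows the flow.
\end{proof}

\subsection{The one-parameter Lefschetz formula}

Let $\gamma$ be regular. Fix $\ell$ as in Lemma~\ref{lem:noloops}, and $r$ and $\U$ as in \S\ref{sec:eta}. Assume that $\epsilon$ is much smaller than $r$. Choose $F:[0,\ell]\times X\to X$ smooth, generic and within $\epsilon$ of $\phi$. We also take $F(0,\cdot)$ so close to the identity that it preserves the intersection numbers of simplices with dual cells. Lift $F$ to $\tilde X$ as an approximation to the lifted flow.

Co-orient $\sigma^*$ by the orientation of $\sigma$, and orient intersections by putting the normal directions last. For a simplex $\sigma$ of $\tilde X$ define
\[
P\sigma=\sum_{\sigma'}\big(F([0,\ell]\times\sigma)\cdot\sigma'^*\big)\sigma',\qquad
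\Theta\sigma=\sum_{\sigma'}\big(F(\{\ell\}\times\sigma)\cdot\sigma'^*\big)\sigma'.
\]
These maps are $\Z[G]$-linear, of degrees $1$ and $0$. Suppose $\dim\sigma'=\dim\sigma$. Counting the ends of the 1-chain $([0,\ell]\times\sigma)\cap F^{-1}(\sigma'^*)$ gives
\begin{equation}\label{eq:prism}
\partial P+P\partial=\Theta-1 .
\end{equation}

We now use the group $\Omega_\gamma\supset H_1(C(g))$ and the pairing $\langle\cdot,\cdot\rangle$ of Appendix~\ref{app:trace}. The next result is due to Geoghegan and Nicas \cite{GN1,GN2}. We prove it in our conventions, without assuming $X$ orientable.

\begin{proposition}\label{prop:GN}
$\langle P,\partial\rangle=\eta_\gamma$.
\end{proposition}

\begin{proof}
For a simplex $\sigma$ of $X$ let $z_\sigma$ be the 1-chain $\U\cap([0,\ell]\times\sigma)\cap F^{-1}(\sigma^*)$. Put $z=\sum(-1)^{\dim\sigma}z_\sigma$. The ends of the $z_\sigma$ are the points $(s,x)\in\U$ with $x\in\sigma$ and $F(s,x)\in\sigma'^*$, where $\sigma$ is a codimension one face of $\sigma'$. Let $\nu=\pm1$ be the intersection sign of such a point. The point has coefficient $-[\sigma':\sigma]\nu$ in both $\partial z_\sigma$ and $\partial z_{\sigma'}$. So $z$ is a cycle, and at this point it passes from $z_{\sigma'}$ to $z_\sigma$ with multiplicity
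\begin{equation}\label{eq:mult}
(-1)^{\dim\sigma}[\sigma':\sigma]\,\nu .
\end{equation}

The cycle $z$ is the preimage in $\U$ of the co-oriented cycle $\sum(-1)^{\dim\sigma}\sigma\times\sigma^*$ under the map $(s,x)\mapsto(x,F(s,x))$. The latter cycle lies in a thin tubular neighborhood of the diagonal, where it is homologous to a multiple of the diagonal. The multiple is $1$, because a generic $X\times\{y\}$ meets it once, at the vertex whose dual cell contains $y$. The image of $\partial\U$ avoids the tubular neighborhood. So $z$ is homologous in $\U$ to the 1-manifold of \S\ref{sec:eta}, and $\eta_\gamma=\kappa(z)$.

To compute $\kappa(z)$, extend $\kappa$ to paths in $\U$ with chosen lifts $\tilde x_0,\tilde x_1$ at their ends. Suppose that $\tilde x_0$ determines $g\in\gamma$, and that the lift of the path starting at $\tilde x_0$ ends at $c\tilde x_1$. Assign to the path the element $c^{-1}g\,dc\in\Omega_\gamma$. As $\tilde x_1$ determines $c^{-1}gc$, relation \eqref{eq:leibniz} shows that this is additive under concatenation.

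Lift each $z_\sigma$ to the basis simplex $\tilde\sigma$. Then only the transitions contribute to $\kappa(z)$. At a transition we have $\tilde x\in\tilde\sigma$ and $F(s,\tilde x)\in a\tilde\sigma'^*$, and $c\tilde\sigma$ is a face of $\tilde\sigma'$, for some $a,c\in G$. The condition $(s,x)\in\U$ means that $ac\in\gamma$. The lift used on $z_{\sigma'}$ is $c\tilde x$, which determines $g=ca$. So the transition contributes $a\,dc$ times \eqref{eq:mult}. The sum of these terms is $\sum(-1)^{\dim\sigma}P_{\sigma\sigma'}\,d\partial_{\sigma'\sigma}=\langle P,\partial\rangle$.
\end{proof}

\subsection{Completion of the proof}

Extend $P$ to $\K$ by zero on the generators of $CN$. It follows the flow. Define the chain map
\[
\Phi=1+\partial P+P\partial:\K\to\K .
\]
By \eqref{eq:prism}, $\Phi=\Theta$ on simplices. On a generator $b$ of $CN$ we have $\Phi b=b+P\Psi_\T b$. With $\delta$ as in Proposition~\ref{prop:contraction}, the map $\delta\Phi-P$ is another contraction of $\K$. Lemma~\ref{lem:trace} and Proposition~\ref{prop:GN} give
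\[
\Tr_\gamma\tau(\Psi)=\langle P,\partial\rangle-\langle\delta\Phi,\partial\rangle=\eta_\gamma-\langle\delta\Phi,\partial\rangle .
\]

Suppose that the last term is nonzero. Then there are generators $b,b_1,b_2$ and $g\in\gamma$ such that $b_1$ occurs in $\Phi b$, $b_2$ occurs in $\delta b_1$, and $gb$ occurs in $\partial b_2$. Let $h\in\bar\gamma$ be the image of $g$. If $b$ belongs to $CN$, we obtain an $\epsilon$-chain from a point $x$ of the rest set $|b|$ to $hx$. If $b$ is a simplex, we obtain one from $\phi_\ell x$ to $hx$, for some $x\in|b|$. In both cases the number of jumps is bounded independently of $\epsilon$. For small $\epsilon$ this contradicts Lemma~\ref{lem:noloops}(b). Since $\tau(\Psi)$ does not depend on $\T$, Theorem A follows. \qed

\section{Proofs of Theorems B and C (abelian coverings)}\label{sec:abelian}

Throughout this section $G$ is abelian. After \S\ref{sec:class} the flow is generated by a smooth vector field $V$.

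\subsection{Finding a cohomology class}\label{sec:class}

We use the following theorem of Stromquist and Woodall \cite{SW}. Given $k$ non-atomic probability measures on $[0,1]$ and $\lambda\in[0,1]$, there is a union of at most $k$ intervals which has measure $\lambda$ for each of them. Apply this to the positive and negative variations of the coordinates of a piecewise linear path in $\R^d$ with displacement $v$. It follows that $\lambda v$ is the sum of the displacements of at most $2d$ subpaths.

\begin{proof}[Proof of Theorem C(a)]
Suppose that the flow is tame for some $\Sy$. If $H$ is finite, take $\xi=0$. Otherwise choose a continuous equivariant map $J:\bar X\to H\otimes\R=\R^d$, and put $E=\{J(y)-J(x)\mid x\dn y\}$. This set is at finite Hausdorff distance from the image of $S$. Let $c$ exceed the diameters of all the sets $J(p_i)$. Any relation $x\dn y$ can be subdivided as $x=x_0\dn\cdots\dn x_k=y$ with $|J(x_{j+1})-J(x_j)|\le c$. Each subpath of the piecewise linear path through the points $J(x_j)$ has displacement within $2c$ of $E$.

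The set $E_L=\{v\in E\mid L\le|v|\le L+c\}$ is compact by Lemma~\ref{lem:compact}(b). We claim that for large $L$ its convex hull does not contain $0$. If it does, Carath\'eodory's theorem gives $v_0,\dots,v_d\in E_L$ with
\[
v_0+\lambda_1v_1+\dots+\lambda_dv_d=0,\qquad\lambda_j\in[0,1].
\]
Write each $\lambda_jv_j$ as a sum of $2d$ displacements of subpaths. We obtain $k=1+2d^2$ elements of $S$ whose product lies in a finite set independent of $L$, and the first of which has norm at least $L$ minus a constant. For large $L$ this is impossible, since $S^{\times k}\to H$ is finite-to-one.

So for some $L$ there is a nonzero rational linear functional $\xi$ which is positive on $E_L$. Scale it to be a surjection $H\to\Z$. By cutting the sequence $(x_j)$, we can write every $v\in E$ as a sum of elements of $E_L$ and one vector of norm less than $L$. Hence $\xi(v)\to\infty$ as $|v|\to\infty$ in $E$. This says that $S\in\Sy_\xi$.
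\end{proof}

\subsection{Cutting the manifold}

Let $\hat X$ be a covering between $\bar X$ and $X$, and let $\hat G$ be the deck group of $\tilde X\to\hat X$. An {\bf elementary slab} is a compact region $W\subset\hat X$ between two nested forward invariant domains with smooth boundaries transverse to $V$, such that:
\begin{itemize}
\item each rest set lies entirely over the interior of $W$ or entirely on one side of it;
\item the broken orbits over $W$ have uniformly bounded diameter in $\bar X$;
\item no rest set over $W$ is downstream of another one over $W$.
\end{itemize}
If $\partial W$ is a subcomplex, then $\Psi_\T$ induces a map of subquotients
\[
\Psi_W:\bigoplus_{p\text{ over }W}A_p\to\Delta(\tilde W,\partial_-\tilde W).
\]
Both sides are finite based complexes over $\Z[\hat G]$.

\begin{lemma}\label{lem:slab}
For a suitable triangulation, $\Psi_W$ is a simple equivalence.
\end{lemma}

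\begin{proof}
Choose small blocks around the rest sets over $W$, equivariantly. By Lemma~\ref{lem:compact}(b), if they are small enough then no orbit segment over $W$ meets two of them. Extend each block along the flow to the top and bottom of $W$. This gives blocks $N_p$ whose images in $W$ are embedded, and disjoint or equal. Choose a triangulation in which these images are subcomplexes.

The map $\Psi_W$ is the sum of the canonical maps $A_p\to\Delta(\tilde N_p,\tilde N_p^-)$, followed by inclusion. The canonical maps are simple, by the choice of the $\psi_i$. Every orbit in $W$ which misses the blocks runs from top to bottom. So the rest of $W$ is a product, and the inclusion is simple too.
\end{proof}

One triangulation serves for several slabs, provided that those containing rest sets embed disjointly in $X$.

\begin{lemma}\label{lem:cut}
Suppose that the flow is tame for a surjection $\xi:H\to\Z$. Let $\hat X=\bar X/\ker\xi$, and let $t\in G$ satisfy $\xi(t)=1$. Then there are a smooth function $f:\hat X\to\R$ with $f(tx)=f(x)-1$, and levels $a_0<\dots<a_l=a_0+1$ on which $Vf<0$, such that each $f^{-1}[a_{j-1},a_j]$ is an elementary slab. The slabs containing rest sets can be taken to embed disjointly in $X$.
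\end{lemma}

\begin{proof}
Since $S\in\Sy_\xi$, the broken orbits over a compact part of $\hat X$ have uniformly bounded diameter in $\bar X$. If $x\dn hx$ and $\xi(h)=0$, then $x\dn h^kx$ for all $k\ge0$, so $h$ has finite order. It follows that the flow is also tame with $\hat X$ in place of $\bar X$.

Choose a continuous $f_0$ on $\hat X$ with $f_0(tx)=f_0(x)-1$. Its increase along broken orbits is bounded. Let $Y_-$ be the set of points downstream of $\{f_0\le-a\}$, and $Y_+$ the set of points upstream of $\{f_0\ge a\}$. These are closed, by Lemma~\ref{lem:compact} for the flow and its reverse. For large $a$ they are disjoint from each other and from $\{|f_0|\le1\}$.

Multiply $V$ by a smooth nonnegative function vanishing exactly on $Y_-\cup Y_+$, and collapse each of $Y_\pm$ to a point. This gives a flow on a compact metrizable space. The two points and the finitely many remaining rest sets form a Morse decomposition of it, with $Y_-$ at the bottom and $Y_+$ at the top. By \cite{Co}, a Morse decomposition has a continuous Lyapunov function, constant on each Morse set and strictly decreasing along all other orbits. Let $u:\hat X\to[0,1]$ be such a function, equal to $0$ on $Y_-$ and to $1$ on $Y_+$. The locally finite sum
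\[
f_1(x)=\sum_{k\ge0}u(t^kx)+\sum_{k<0}\big(u(t^kx)-1\big)
\]
satisfies $f_1(tx)=f_1(x)-1$. It is constant on each rest set and strictly decreasing along all other orbits of $V$.

Choose the $a_j$ to lie just above and just below each value of $f_1$ on the rest sets, within one period. The function $f_2=\int_0^1f_1\circ\phi_s\,ds$ agrees with $f_1$ on the rest sets. It has continuous derivative $Vf_2=f_1\circ\phi_1-f_1$, which is negative elsewhere. Mollifying equivariantly gives a smooth $f$ with $f$ and $Vf$ uniformly close to $f_2$ and $Vf_2$. This $f$ has the required properties.
\end{proof}

\subsection{Proof of Theorem B}

A Novikov complex is defined over the ring $\Lambda_0\subset\Lambda$ of the smallest support system containing $S$. So $u=\det\tau(\Psi)$ is represented by a unit of $\Lambda_0$, and we may compute it in any ring containing $\Lambda_0$.

Suppose that $H$ is infinite. By Theorem C(a) we may work in $\Nov(G;\xi)=\Z[\hat G]((t))$, where $\xi:H\to\Z$ is onto and $\hat G$ is its kernel in $G$. Apply Lemma~\ref{lem:cut}, and choose the basis elements over $\{a_0<f\le a_l\}$. The chains over $\{f\le a_l\}$ form free subcomplexes of $CN$ and $\Delta_\Lambda$ over $\Z[\hat G][[t]]$, and $\Psi_\T$ maps the first to the second. Modulo $t$ this map is filtered by the slabs, so it is a simple equivalence by Lemma~\ref{lem:slab}. As $t$ lies in the Jacobson radical, the map is an equivalence over $\Z[\hat G][[t]]$. After multiplying $u$ by an element of $\pm G$, we get
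\[
u\in1+t\,\Z[\hat G][[t]] .
\]
Write $\log u=\sum_{\xi(g)>0}i'_g\,g$.

Let $\nabla$ be the derivation $g\mapsto\xi(g)g$. The homomorphism $\Omega_g\to\Z$ given by $a\,db\mapsto\xi(b)$ sends $\Tr_g(U)$ to the coefficient of $g$ in
\[
\tr(U^{-1}\nabla U)=(\det U)^{-1}\nabla\det U .
\]
So it sends $\Tr_g\tau(\Psi)$ to $\xi(g)i'_g$. By \eqref{eq:fuller} it sends $\eta_g$ to $\xi(g)i_g$. Theorem A now gives $i'_g=i_g$ for regular $g$ with $\xi(g)>0$.

If a closed orbit has class $h\ne1$ in $H$, then $h$ has infinite order by condition (a) of tameness. All positive powers of $h$ lie in $S$, so $\xi(h)>0$. Hence $i_g=0$ for the remaining regular $g$. When there are no broken closed orbits, all $g\notin G_0$ are regular, and $u=\zeta$.

If $H$ is finite, the $Z_i$ form a Morse decomposition of $X$, and $\zeta=1$. Smoothing a Lyapunov function as in Lemma~\ref{lem:cut} cuts $X$ itself into elementary slabs, so $u\in\pm G$.

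Finally, multiplicativity of torsion for the mapping cone gives $\imath(T(\tilde X))=T_m\cdot u$ in each field over which the complexes are acyclic. In the other fields both sides vanish. \qed

\subsection{Proof of Theorem C(b)}

Let $\epsilon$ be as in the definition of homological properness. Collapse each $Z_i$ to a point and apply Conley's fundamental theorem \cite{Co} to the quotient flow. It gives a continuous function which is strictly decreasing off the chain recurrent set, and which takes distinct constant values on distinct chain components. These values form a compact nowhere dense set.

Let $M\subset X$ be the preimage of a chain component. Any point of $M$ can be joined, to within $\epsilon/3$, to any other by an $\epsilon$-pseudo-orbit. Indeed, a small jump in the quotient is either small in $X$, or can be replaced by two small jumps and a passage through some $Z_i$. Choose such pseudo-orbits between all pairs of points of a finite $\epsilon/3$-dense subset of $M$. Let $U$ be the $\epsilon/3$-neighborhood of $M$. For any $y,x\in U$, some pseudo-orbit in this finite list starts within $\epsilon$ of $y$ and ends within $\epsilon$ of $x$.

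The maximal invariant set in a sufficiently thin band of levels around $M$ lies in $U$. So we can cut $X$ at finitely many non-recurrent levels into pieces $W_j$, each of whose maximal invariant sets is empty or lies in one such $U$. Averaging and mollifying as in Lemma~\ref{lem:cut} makes the cuts smooth and transverse to $V$, without changing these invariant sets.

Fix $j$, and define $S_j$ like $S$, using only broken orbits over $W_j$. We claim that $S_j^{\times k}\to H$ is finite-to-one for every $k$. All sufficiently long orbit segments in $W_j$ meet $U$. So a broken orbit over $W_j$ either has bounded duration, or can be shortened by a bounded time at each end so that its endpoints $x,y$ lie over $U$ and $\phi_1x\dn y$. Take at most $k$ of these shortened orbits, with the product of their classes in a given finite set. String translates of them together cyclically, using the finite list above. The result is an $\epsilon$-pseudo-orbit with boundedly many jumps, from some point $x$ to within $\epsilon$ of $hx$. Since $H$ is abelian, $h$ lies in a fixed finite set. Homological properness bounds the diameter, which proves the claim. It follows that the subsets of the sets $FS_j^k$, with $F$ finite, form a support system.

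Choose Morse functions on the parts of $X$ above and below $W_j$, having the boundary as a regular level. Change $V$ outside $W_j$ to a downward gradient of these functions, and take the new zeroes as the rest sets there. Broken orbits in these two parts now have bounded diameter. So the new flow is tame, and by part (a) it is tame for some $\xi_j:H\to\Z$. It has no broken closed orbits, and its zeta function is $\zeta(W_j)$.

The equivalence $\Psi_\T$ of the new flow is filtered by the three parts of $X$. The Novikov complex of $W_j$ is the middle subquotient of its domain. Cutting along regular levels of the Morse functions and using Lemma~\ref{lem:slab}, we see that the two outer maps are simple equivalences. By Theorem B, the middle map is an equivalence whose torsion has determinant $\zeta(W_j)$. This is the displayed formula. The last assertion is the multiplicativity of torsion for the filtration of $X$ by the $W_j$. \qed

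\section{Conclusion}\label{sec:conclusion}

We mention three things that we have not proved.

\paragraph{Whitehead torsion.} For nonabelian $G$, Theorem A computes the Dennis trace of $\tau(\Psi)$, as in \cite{S2}. It does not identify the class in $K_1(\Lambda)$. For a general support system there is no evident meaning for an infinite product over closed orbits, so one would first need a statement.

\paragraph{Euler structures.} We have worked modulo $\pm G$, so the refinement by Euler structures in \cite{HL2,H} is not covered. One expects it to correspond to the component of the trace at the trivial conjugacy class.

\paragraph{Other flows.} For the geodesic flow of a negatively curved manifold, closed orbits can be counted in each free homotopy class. But orbit segments can be retraced in the opposite direction, so $S$ lies in no support system. We do not know a nonabelian version of Theorem C(b) which includes such flows.

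\appendix

\section{The algebra of the Dennis trace}\label{app:trace}

Let $\gamma$ be regular. Let $\Omega_\gamma$ be the abelian group generated by symbols $a\,db$, for $a,b\in G$ with $ab\in\gamma$, subject to
\begin{equation}\label{eq:leibniz}
a\,d(bc)=ab\,dc+ca\,db .
\end{equation}
This is the $\gamma$-part of the Hochschild 1-chains of $\Z[G]$ modulo boundaries. For $g\in\gamma$, the map $c\mapsto c^{-1}g\,dc$ identifies $H_1(C(g))$ with the kernel of $a\,db\mapsto ab-ba$; see \cite{Bu,GN1}.

Put $a\,db=0$ if $ab\notin\gamma$, and extend bilinearly to $a,b\in\Lambda$. By regularity only finitely many terms survive, and \eqref{eq:leibniz} continues to hold. It shows that $a\,d1=0$, and that
\[
\Tr_\gamma(U)=\tr(U^{-1}dU)=\sum_{i,j}(U^{-1})_{ij}\,dU_{ji}
\]
is a homomorphism from $K_1(\Lambda)$ to $H_1(C(g))$. It vanishes on $\pm G$, because $\gamma\ne\{1\}$.

Let $\K$ be a finite based free complex over $\Lambda$. Write endomorphisms as $Mb=\sum M_{bb'}b'$, and put
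\[
\langle M,M'\rangle=\sum_{b,b'}(-1)^{\deg b}M_{bb'}\,dM'_{b'b}\in\Omega_\gamma .
\]
If $\delta$ is a contraction, the torsion $\tau(\K)$ is the class of $\partial+\delta:\K_{\rm even}\to\K_{\rm odd}$. It does not depend on $\delta$, and the convention agrees with \cite{H}. (The two ranks are equal, since the coefficient of $1$ is a trace on $\Lambda$.) The torsion of an equivalence is the torsion of its cone. The following formula is of the type used in \cite{GN2,S2}.

\begin{lemma}\label{lem:trace}
For any contraction $\delta$, we have $\Tr_\gamma\tau(\K)=-\langle\delta,\partial\rangle$.
\end{lemma}

\begin{proof}
Two contractions differ by $\partial\theta-\theta\partial$ for some $\theta$ of degree two. By \eqref{eq:leibniz},
\[
\langle\partial\theta-\theta\partial,\partial\rangle=\langle\theta,\partial^2\rangle=0 .
\]
So the right side does not depend on $\delta$. Replacing $\delta$ by $\delta\partial\delta$, we may assume $\delta^2=0$. Then $\partial+\delta$ is its own inverse, and for degree reasons
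\[
\Tr_\gamma\tau(\K)=\sum_{b\ {\rm odd},\ b'\ {\rm even}}\big(\delta_{bb'}\,d\partial_{b'b}+\partial_{bb'}\,d\delta_{b'b}\big).
\]
For an idempotent matrix $e$, relation \eqref{eq:leibniz} gives $\tr(e\,de)=2\tr(e\,de)$ and $\tr(1\,de)=2\tr(e\,de)$. So $\tr(1\,de)=0$. Taking $e=\delta\partial$ on $\K_{\rm odd}$, we get $\sum\partial_{bb'}\,d\delta_{b'b}=-\sum\delta_{b'b}\,d\partial_{bb'}$. Substituting this proves the lemma.
\end{proof}

\section{Blocks}\label{app:blocks}

A {\bf block} for a rest set $p$ is a compact neighborhood $N\subset\bar X$ of $p$ which is a manifold with corners, meets no other rest set, lies where the flow is smooth, and satisfies:
\begin{description}
\item{(i)} $\partial N$ consists of disjoint hypersurfaces $N^+$ and $N^-$, through which the flow enters and leaves transversely, and of orbit segments from $\partial N^+$ to $\partial N^-$.
\item{(ii)} If $x\dn z\dn y$ with $x,y\in N$, then $z\in N$.
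\end{description}

\begin{lemma}
Every rest set has arbitrarily small blocks.
\end{lemma}

\begin{proof}
By conditions (a) and (b) of tameness, $p$ is an isolated invariant set. By \cite{WY} there is then a smooth function $f$ on a small neighborhood $U$ of $p$ which vanishes on $p$ and has negative derivative along the flow on $U\setminus p$. By Lemma~\ref{lem:compact} and condition (b), there is a smaller neighborhood $U'$ such that broken orbits with both ends in $U'$ stay in $U$.

The usual construction \cite{CE,WY} gives $N\subset U'$ satisfying (i), with $N^\pm\subset f^{-1}(\pm c)$ for small $c>0$. Namely, let $N^+$ be a small smooth compact neighborhood in $f^{-1}(c)$ of the local ascending set of $p$. Flow it down to level $-c$, and add the local descending set down to that level. Since $f$ decreases in $U$, property (ii) holds.
\end{proof}

For a block we have $R(N)=N\cup R(N^-)$ and $N\cap R(N^-)=N^-$. The rest sets in $R(N^-)$ are those in $R(N)$ other than $p$. So by Lemma~\ref{lem:flow} and excision, the inclusions
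\[
C(R(p),R'(p))\longrightarrow C(R(N),R(N^-))\longleftarrow C(N,N^-)
\]
are quasi-isomorphisms. Together with $\PD$, for a triangulation in which $N$ and $N^-$ are subcomplexes, they give the canonical quasi-isomorphism used in \S\ref{sec:complex}.

\begin{lemma}
For two blocks $N,N_1$ of $p$, the resulting equivalence between their simplicial chain complexes over $\Z[G_0]$ is simple.
\end{lemma}

\begin{proof}
Using a third block, we may assume that $N$ lies in the interior of $N_1$. Then $N_1$ is the union of $N$ and three products swept out by orbit segments. The first runs from $N_1^+$ to $N^+$. The second, which we call $Q$, runs from $N^-$ to $N_1^-$. The third is the closure of the union of the segments which miss $N$. Hence the inclusions of $(N,N^-)$ and of $(N_1,N_1^-)$ into $(N_1,Q\cup N_1^-)$ are simple equivalences on chains. All the pairs involved include into $(R(N_1),Q\cup R(N_1^-))$, inducing quasi-isomorphisms. So the composite equivalence is the canonical one.
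\end{proof}

\end{document}
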